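# The Hasse norm principle without normal Sylow subgroups, and the degrees in which it always holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oki determined the $p$-part of the obstruction to the Hasse norm principle when $p$ divides the degree exactly once and the Galois closure has a normal Sylow $p$-subgroup. We work without normality. We determine all $n$ for which the principle holds for every extension of degree $n$. We extend Oki's structure theorem to all groups in which the Sylow normalizer controls transfer, and show that in general the $p$-part can have arbitrarily large rank.

## 1. Introduction

Let $K/k$ be a finite separable extension of global fields. Let $G$ be the Galois group of its Galois closure, and $H$ the subgroup fixing $K$. Put
$$\mathrm{Sha}(K/k)=(k^\times\cap N_{K/k}\mathbb A_K^\times)/N_{K/k}K^\times .$$
The *Hasse norm principle* (HNP) holds for $K/k$ if this group is trivial.

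### Previous results

The HNP holds in prime degree (Bartels [B]). Complete criteria are known in degree $6$ (Drakokhrust–Platonov [DP]), in all degrees up to $15$ (Hoshi–Kanai–Yamasaki [HKY]), and in degree $p^2$ (Kunyavskii for $p=2$, Oki [O2] for odd $p$). In each of these composite degrees the HNP can fail.

Suppose that $p$ divides $[K:k]$ exactly once and that a Sylow $p$-subgroup $P$ of $G$ is **normal**. Oki [O1, Theorem 1.1] proved that $\mathrm{Sha}(K/k)[p^\infty]$ is $0$ or $\mathbb Z/p$. It is nonzero exactly when $P\cong C_p^2$, $[P,G]=P$, $N_G(P\cap H)=C_G(P\cap H)$, and no decomposition group contains $P$. He deduced that the HNP can fail in every squarefree degree divisible by $p\ell$, where $p,\ell$ are primes with $2<\ell\mid p^2-1$ [O1, Theorem 1.4].

### New results

The first theorem makes no assumption on the Galois group.

**Theorem A.** *The HNP holds for every separable extension of degree $n$ of every global field if and only if $n$ is divisible by none of the following:*

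* (i) *$p^2$, with $p$ prime;*
* (ii) *$p\ell$, with $p,\ell$ primes and $2<\ell\mid p^2-1$;*
* (iii) *$q+1$, with $q$ an odd prime power;*
* (iv) *$8^j+1$, with $j\ge1$.*

*In every other degree it fails for some extension of number fields.*

The composite degrees up to $100$ in which the HNP always holds are therefore
$$22,\ 34,\ 35,\ 46,\ 58,\ 77,\ 85,\ 86,\ 94 .$$
There are infinitely many, for example $2\ell$ with $\ell\equiv8\pmod{15}$ prime. I know of no earlier composite example. The proof uses the classification of finite simple groups, through Li and Seress [LS]. In the counterexamples the base field may depend on $n$.

For the next theorem, let $p$ divide $[K:k]$ exactly once. Choose Sylow $p$-subgroups $Q<P$ of $H$ and $G$. Put $N=N_G(P)$ and $R=\bigcap_{g\in N}Q^g$.

**Theorem B.** *Assume that*
$$P\cap[G,G]=P\cap[N,N].\tag{T}$$
*Then $\mathrm{Sha}(K/k)[p^\infty]=0$ unless all of the following hold:*

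* (a) *$P/R\cong C_p^2$;*
* (b) *$[P,N]R=P$;*
* (c) *any two $G$-conjugate elements of $Q$ are congruent modulo $R$.*

*Suppose they hold, and let $\phi:\bigcup_{g\in G}Q^g\to Q/R$ be the class function extending the quotient map. Then $\mathrm{Sha}(K/k)[p^\infty]\cong\mathbb Z/p$ if, for every decomposition group $D$, some homomorphism $D\cap P\to Q/R$ agrees with $\phi$ wherever both are defined. Otherwise it is $0$.*

*If $P$ is normal or abelian, the condition on $D$ is equivalent to $(D\cap P)R\ne P$.*

For normal $P$ we have $R=1$, and this is [O1, Theorem 1.1(i)]. By Yoshida's theorem [Y], (T) holds whenever $P$ has no quotient $C_p\wr C_p$. Thus Theorem B covers all $P$ of nilpotency class less than $p$, and in particular all extensions of degree less than $p^2$. Some hypothesis is necessary:

**Theorem C.** *For every prime $p$ and every $t$, there is an extension $K/k$ of number fields, with $G$ solvable and $p$ dividing $[K:k]$ exactly once, such that $\mathrm{Sha}(K/k)$ contains $(\mathbb Z/p)^t$.*

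Theorems B and C do not use the classification.

## 2. Stable characters

Fix a prime $p$. A *character* of a finite group $H$ means a homomorphism $H\to\mathbb Q_p/\mathbb Z_p$. These form a group $H^\vee$. We regard $\mathbb F_p$ as a subgroup of $\mathbb Q_p/\mathbb Z_p$.

Let $H\le G$ and $\chi\in H^\vee$. Call $u\in G$ *$\chi$-stable* if $\chi$ is constant on the set of $G$-conjugates of $u$ lying in $H$. Call $\chi$ *stable* if all $p$-elements, equivalently all elements, are $\chi$-stable. Put
$$\mathcal S(G,H)=\{\text{stable characters of }H\}/\{\text{restrictions of characters of }G\}.$$

Define $J$ by $0\to\mathbb Z\to\mathbb Z[G/H]\to J\to0$. Let $\mathrm{Sha}^2_\omega(G,J)$ consist of the classes in $H^2(G,J)$ that vanish on all cyclic subgroups. The next proposition is essentially the "first obstruction" of [DP] in dual form; see also [MN].

**Proposition 2.1.** *Suppose $p^2\nmid[G:H]$. Then $\mathcal S(G,H)\cong\mathrm{Sha}^2_\omega(G,J)[p^\infty]$.*

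*Suppose also that $G$ is a Galois group over $k$ and $K$ is the fixed field of $H$. Then $\mathrm{Sha}(K/k)[p^\infty]$ is dual to the group of classes $[\chi]$ satisfying, for every decomposition group $D$:*

$(L_D)$ *There is $\psi\in D^\vee$ with $\psi(u)=\chi(u^g)$ whenever $u\in D$ and $u^g\in H$.*

*Proof.* We use two standard facts [O1, §§2.2, 5.2]. First, $\mathrm{Sha}(K/k)$ is dual to the group of classes in $H^2(G,J)$ vanishing on all decomposition groups, which include all cyclic subgroups. Second, $\mathrm{Sha}^2_\omega$ of a lattice is unchanged by inflation.

There is an exact sequence
$$G^\vee\to H^\vee\to H^2(G,J)[p^\infty]\xrightarrow{\partial}H^3(G,\mathbb Z).$$
By Mackey's formula, the image of $\chi$ vanishes on $D$ exactly when $(L_D)$ holds. The subgroups of a cyclic $p$-group form a chain, so $(L_D)$ holds for all cyclic $D$ exactly when $\chi$ is stable.

It remains to show that $\partial\alpha=0$ for $\alpha\in\mathrm{Sha}^2_\omega(G,J)[p^\infty]$. A Sylow $p$-subgroup $P$ has an orbit $O$ of length $1$ or $p$ on $G/H$. Projection onto $\mathbb Z[O]$ gives a map $J\to\mathbb Z[O]/\mathbb Z$ compatible with $\partial$. It sends $\alpha|_P$ into $\mathrm{Sha}^2_\omega(P,\mathbb Z[O]/\mathbb Z)$, which is zero because $P$ acts through a cyclic quotient. Hence $\partial\alpha$ vanishes on $P$, and so is zero. ∎

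In particular, when $p^2\nmid[G:H]$, factoring out a normal subgroup of $G$ contained in $H$ does not change $\mathcal S(G,H)$.

**Lemma 2.2.** *Let $H\le M\le G$ with $p\nmid[M:H]$, and let $\chi\in H^\vee$.*

1. *Some character of $M$ agrees with $\chi$ at every element of $H$ all of whose powers are $\chi$-stable.*
2. *Any extension of $\chi$ to $M$ has the same stable $p$-elements as $\chi$.*

*Hence $\mathcal S(G,M)\cong\mathcal S(G,H)$. In particular, a stable character of a subgroup of index prime to $p$ extends to $G$.*

*Proof.* For (1), take $[M:H]^{-1}\operatorname{cor}\chi$ and use the transfer formula $\operatorname{cor}\chi(u)=\sum_i\chi((u^{m_i})^{g_i})$, where $\sum m_i=[M:H]$. For (2), every $p$-element of $M$ is $M$-conjugate into $H$. ∎

**Lemma 2.3.** *Let $E\le G$ be a $p$-group, $E_0<E$ a subgroup of index $p$, and $\Gamma\le N_G(E)$. Let $\chi\in E_0^\vee$ be stable, and let $\Lambda$ be the set of its extensions to $E$. Put $V=(E/\bigcap_{g\in\Gamma}E_0^g)^\vee$.*

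*The sets $\Lambda^g$, for $g\in\Gamma$, are pairwise intersecting affine $\mathbb F_p$-lines in one coset of $V$. If $\dim V\ge2$, then either $\Lambda$ contains a $\Gamma$-fixed point, or $\dim V=2$ and $E_0$ has at least three $\Gamma$-conjugates.*

*Proof.* The character $\chi$ is $E$-invariant and $E/E_0$ is cyclic, so $\chi$ extends to $E$. Thus $\Lambda$ is a coset of $(E/E_0)^\vee$.

By stability, the difference between a point of $\Lambda$ and a point of $\Lambda^g$ vanishes on $E_0\cap E_0^g$. It therefore lies in $(E/E_0)^\vee+(E/E_0^g)^\vee$, so the lines meet. Their directions span $V$.

Suppose $\dim V\ge2$. If the lines have a common point, it is unique and hence fixed by $\Gamma$. Otherwise three of them form a triangle, and all of them lie in its plane. ∎

## 3. Proofs of Theorems B and C

### Proof of Theorem B

By Lemma 2.2 we may work with $\mathcal S(G,Q)$. An $N$-invariant character of $P$ extends to $N$, and hence to $G$ by (T).

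Let $\chi\in Q^\vee$ be stable, and apply Lemma 2.3 with $(E,E_0,\Gamma)=(P,Q,N)$. Then $\chi$ extends to $G$ exactly when $\Lambda$ contains an $N$-fixed point. The group $N/P$ has order prime to $p$, so it fixes a point of the affine space $\Lambda+V$. Subtracting this point, we may assume $\Lambda\subseteq V=(P/R)^\vee$.

Suppose $[\chi]\ne0$. Then $0\notin\Lambda$, so $\dim V\ge2$, and Lemma 2.3 gives (a). Now $\chi$ is a faithful character of $Q/R$, so its stability gives (c). The subspace $V^N$ misses $\Lambda$. If nonzero, it would be the parallel line $(P/Q)^\vee$, giving $Q=R$. Thus $V^N=0$, which is (b).

Conversely, under (a)–(c) every nonzero character of $Q/R$ is stable, and its line contains no fixed point. So $\mathcal S(G,Q)$ is $(Q/R)^\vee\cong\mathbb Z/p$ under (a)–(c), and is zero otherwise.

A $p$-primary class vanishes on all decomposition groups exactly when it vanishes on all their intersections with $P$. A character $\psi$ as in $(L_{D\cap P})$ is the restriction of a point of $\Lambda^g$ for each $g\in N$, so it is killed by $p$. Proposition 2.1 now gives the stated criterion.

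If $(D\cap P)R=P$, restriction to $D\cap P$ is injective on $V$. A character $\psi$ would then give a common point of all the $\Lambda^g$, which does not exist.

Finally, suppose that $(D\cap P)R\neq P$ and that $P$ is normal or abelian. Then $G$-conjugate elements of $P$ are $N$-conjugate. If $D\cap P\le Q^g$ for some $g\in N$, take $\psi=\phi$. Otherwise $D\cap Q^g\le R$ for all $g\in N$, and $\psi=0$ works. ∎

### Proof of Theorem C

The $p$-group in the next proof is a variant of a construction of Malestein and Putman [MP].

**Lemma 3.1.** *Let $G$ be a finite group and $\ell\equiv1\pmod p$ a prime. There are a surjection $G_1\to G$ whose kernel is a finite $p$-group, and a nonzero finite $\mathbb F_\ell G_1$-module $W$, such that no $p$-element with nontrivial image in $G$ fixes a nonzero vector.*

*Proof.* Write $G=F/F_0$ with $F$ free of finite positive rank. Let $x_1,\dots,x_s$ be a basis of $F_0$, and choose a power $e\ge s$ of $p$.

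Let $I$ be the augmentation ideal of the algebra $\mathbb F_p\langle X_1,\dots,X_s\rangle$ truncated above degree $e$. Define $\rho:F_0\to1+I$ by $x_i\mapsto1+X_i$. If $v$ has class $a\in H_1(F_0,\mathbb F_p)=\mathbb F_p^s$, then
$$\rho(v)^e=1+\Big(\sum a_iX_i\Big)^e .$$

Restricting the norm form of $\mathbb F_{p^e}/\mathbb F_p$ gives a form $f$ of degree $e$ on $\mathbb F_p^s$ with no nontrivial zero. Choose a linear map $I^e\to\mathbb F_p$ sending $(\sum a_iX_i)^e$ to $f(a)$. Via $\mathbb F_p\hookrightarrow\mathbb F_\ell^\times$, it defines a one-dimensional representation of the central subgroup $1+I^e$. Induce this to the $p$-group $1+I$ to obtain $W_0$. If $a\ne0$, then $v^e$ acts on $W_0$ as a nontrivial scalar.

Put $W=\operatorname{Ind}_{F_0}^FW_0$, and let $G_1$ be the image of $F$ in $G\times GL(W)$. Suppose $u\in F$ has image of order $p$ in $G$. The group $F_0\langle u\rangle$ is free, so its surjection onto $\mathbb Z/p$ with kernel $F_0$ lifts to $\mathbb Z/p^2$. Hence $u^p$ has nonzero class in $H_1(F_0,\mathbb F_p)$, as do its $F$-conjugates. So $u$ fixes no nonzero vector of $W$. The lemma follows by taking powers. ∎

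By induction on $t$, we construct a solvable group $G$, a Sylow $p$-subgroup $P$, and homomorphisms $\psi_1,\dots,\psi_t:P\to\mathbb F_p$ with two properties:

* no $\psi_i$ is stable;
* each $p$-element is $\psi_i$-stable for all but at most one $i$.

Start with $G=1$ and $t=0$. Given $G$, take $G_1$ and $W$ from the lemma, and let $P_1$ be the preimage of $P$. Put
$$\widetilde G=\mathbb F_p^{W}\rtimes(W\rtimes G_1),\qquad \widetilde P=\mathbb F_p^W\rtimes P_1,$$
where $W\rtimes G_1$ permutes $W$ affinely. Inflate the $\psi_i$ to $\widetilde P$, and define $\psi_{t+1}(f,g)=f(0)$. None of these characters is stable.

An element of $\widetilde P$ with trivial image in $G$ is $\psi_i$-stable for all $i\le t$. Any other element of $\widetilde P$ fixes only $0\in W$. An element conjugating it into $\widetilde P$ therefore lies in $\mathbb F_p^W\rtimes G_1$, to which $\psi_{t+1}$ extends. So it is $\psi_{t+1}$-stable. This completes the induction.

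Now take $H=\ker\sum_i\psi_i$, of index $p$ in $P$. On two conjugate elements of $H$, at most one $\psi_i$ can differ, while the sums agree. So every $\psi_i|_H$ is stable.

If $\sum a_i\psi_i|_H$ extends to $G$, then $\sum(a_i+a)\psi_i$ is stable on $P$ for some $a\in\mathbb F_p$. This forces $a_i=-a$ for all $i$. Thus $\mathcal S(G,H)\supseteq(\mathbb Z/p)^{t-1}$.

By Fröhlich [F], every finite group is the Galois group of an unramified extension of some number field. All decomposition groups of such an extension are cyclic, so Proposition 2.1 finishes the proof. ∎

## 4. Theorem A: the counterexamples

We again use extensions with cyclic decomposition groups. If $p^2\mid n$, take a Galois extension with group $G=C_p\times C_{n/p}$. By Tate [T], its obstruction group is dual to $H^3(G,\mathbb Z)\ne0$.

Now let $n$ be squarefree. It suffices to find $(G,H)$ of index $e\mid n$ with $\mathcal S(G,H)\ne0$ for some prime, since we may then replace $G$ by $G\times C_{n/e}$.

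In case (ii), follow Oki. Take $G=\mathbb F_p^2\rtimes C_\ell$ with $C_\ell\le SL_2(p)$, and let $H$ be a non-invariant line. Conditions (a)–(c) of Theorem B hold.

In cases (iii) and (iv), take $G$ perfect of Lie rank one and $H=U\rtimes C$ a Borel subgroup. By double transitivity, a character of $H/U=C$ is stable if it is invariant under the Weyl element. A nonzero character cannot extend to $G$.

* In (iii), $q\equiv1\pmod4$ because $n$ is squarefree. Take $G=PSL_2(q)$. Then $C$ is cyclic of even order, and its character of order $2$ is invariant.
* In (iv), put $q=2^j$. Then $q\ge4$ because $9\nmid n$. Take $G=SU_3(q)$. The Weyl element acts on $C=\mathbb F_{q^2}^\times$ by $a\mapsto a^{-q}$, so a character of prime order dividing $q+1$ is invariant. ∎

## 5. Subgroups of simple groups

From now on, $n$ is composite and divisible by none of (i)–(iv), and $p$ is a prime dividing $n$. Then $n$ is squarefree. It is prime to $3$, since $3\mid\ell^2-1$ for every prime $\ell\ne3$. Moreover:

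**(5.1)** The integer $n$ is not divisible by $10,14,26,74,55$ or $253$, nor by $q^3+1$ for any prime power $q$. For every prime $r\mid n$ we have $\gcd(n,r^2-1)\le2$.

Call a subgroup *large* if its index divides $n$. This property passes to quotients and to intersections with normal subgroups. We use standard facts about simple groups from [At] and [GLS].

We need the following part of [LS, Theorem 1], restricted to degrees prime to $3$.

**Theorem (Li–Seress).** *Let $G$ be primitive of squarefree degree $e$ prime to $3$. Either $e$ is prime and $G\le AGL_1(e)$, or $G$ is almost simple and its socle $T$ satisfies one of the following:*

* *$T=\mathrm{Alt}(m)$ acts on subsets of a fixed size, or $T=\mathrm{Alt}(2a)$ acts on partitions into two halves, with $a\in\{3,4,9,10,12,36\}$;*
* *$(T;e)$ is among $(M_{11};11,55)$, $(M_{22};22,77)$, $(M_{23};23,253,506,1771)$, $(M_{24};1771)$, $(J_1;266,1045,1463,2926)$;*
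* *$T=PSL_2(q)$, or $T$ is of Lie type with parabolic point stabilizer.*

**Lemma 5.1.** *If an almost simple primitive group has degree $e\mid n$, its socle $T$ satisfies one of the following.*

1. *$T=\mathrm{Alt}(m)$, with $m=7$ or $m\ge9$, acts on subsets.*
2. *$(T,e)$ is $(M_{11},11)$, $(M_{22},22)$, $(M_{22},77)$, $(M_{23},23)$ or $(J_1,1463)$.*
3. *$T=PSL_2(r)$ and $e=r\in\{5,7,11\}$, with respective stabilizers $\mathrm{Alt}(4)$, $\mathrm{Sym}(4)$, $\mathrm{Alt}(5)$. Or $T=PSL_2(r^2)$ with $r\ge5$ prime, stabilizer $PGL_2(r)$, and $e=r(r^2+1)/2$.*
4. *$T$ is of Lie type with parabolic stabilizer.*

*If $T$ is of Lie type in characteristic $r$ and the stabilizer is not parabolic in that characteristic, then (3) holds with this $r$. In (3), no proper subgroup of the stabilizer is large in $T$, and the preimage of the stabilizer in $SL_2$ has no nonzero character.*

*Proof.* For $a=3,9,10,12,36$, the partition degrees are divisible by $10,10,26,14,74$ respectively. Only $a=4$ remains. The sporadic list is also reduced by (5.1).

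Among groups with exceptional isomorphisms, only $SL_2(4)$, $SL_3(2)$ and $SL_4(2)$ can occur. Their degrees are $5$, $7$ and $35$, and these actions are parabolic in characteristic $2$.

Consider a non-parabolic action of $PSL_2(q)$ with $q\neq4,9$. By Dickson's list of subgroups, $r^2\nmid e$ and $r^2+1\nmid e$ force either $q=r$, or $q=r^2$ with stabilizer $PGL_2(r)$. If $q=r$, then $e\in\{r,2r\}$ by (5.1), and Dickson's list leaves the three stated cases.

In (3), a smaller large subgroup would have index $2$ in the stabilizer, by (5.1). But $10,14,r^2+1\nmid n$, so $n$ is odd unless the stabilizer is $\mathrm{Alt}(5)$, whose preimage is perfect. The other preimages have abelianizations of order divisible only by $2$ and $3$. This gives the last assertion. ∎

**Lemma 5.2.** *Let $T$ be simple of Lie type over $\mathbb F_q$, of characteristic $r$. Let $\Pi$ be a proper large parabolic subgroup, and put $Y=O^{r'}(\Pi)$. Then one of the following holds.*

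* (α) *$T=PSL_d(q)$ with $d\ge3$, and $\Pi$ stabilizes a flag. If $\Pi$ is not maximal, then $d\ge5$. If $q$ is odd, at most one successive quotient of the flag has dimension $1$.*
* (β) *$T=SL_2(q)$ or $Sz(q)$, with $q\ge4$ even.*
* (γ) *$q$ is even, $T$ is symplectic, orthogonal or unitary, and $T\ne\Omega_8^+(q)$. Up to automorphisms, $\Pi$ is the stabilizer of a totally singular $j$-space, with $j$ less than the Witt index. In the unitary case $j=1$ and the dimension is at least $5$. The group $Y$ is perfect.*

*Proof.* In exceptional groups other than $Sz(q)$, the order formulas show that every proper parabolic has index divisible by $q^3+1$ or, in $E_6(q)$, by $(q^2+q+1)^2$. These groups are excluded.

In the linear case, two quotients of dimension $1$ make the index divisible by $q+1$, so $q$ is even. A non-maximal parabolic with $d\le4$ has index divisible by $(q+1)(q^2+q+1)$. This is excluded by (iii) for odd $q$, and is a multiple of $3$ for even $q$.

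In the other classical groups, the length of an orbit of totally singular $j$-spaces is divisible by $\prod(q^i+1)$. Here $i$ runs over the $j$ largest entries in the following table, or over all entries if there are fewer.

| Group | Exponents |
|---|---|
| $Sp_{2m}$, $\Omega_{2m+1}$ ($m\ge2$) | $1,\dots,m$ |
| $\Omega^+_{2m}$ ($m\ge4$) | $1,\dots,m-1$ |
| $\Omega^-_{2m+2}$ ($m\ge3$) | $2,\dots,m+1$ |
| $SU_d$ ($d\ge3$) | odd positive integers $\le d$ |

Thus $q$ is even, no exponent used is a multiple of $3$, and at most one is odd. So $j\le2$, and in the unitary case $j=1$ and $d\ge5$. If an odd exponent is used, then $q\ge4$. Point–line flags give an index divisible by $(q+1)^2$, so $\Pi$ is maximal. For $Sp_4$, a graph automorphism reduces to $j=1$.

The Levi complement of $Y$ is therefore $SL_j(q)\times L_0$. Here $L_0$ is $SL_2(q)$ or $SU_{d-2}(q)$ with $q\ge4$, or is symplectic or orthogonal of dimension at least $6$. All nontrivial factors are quasisimple.

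The unipotent radical of $Y$ is a central extension of a sum of natural $L_0$-modules. The Chevalley commutator relations put the remaining central root subgroups in $[Y,Y]$. For long symplectic roots, use
$$[x_{e_i-e_m}(1),x_{2e_m}(c)]=x_{e_i+e_m}(c)\,x_{2e_i}(c).$$
So $Y$ is perfect. ∎

Call the groups of Lemma 5.2 *standard*. Put $\mathbb F=\mathbb F_{q^2}$ in the unitary case and $\mathbb F=\mathbb F_q$ otherwise. Call $T$ *split* if it is standard and $p$ divides $|\mathbb F^\times|$.

When convenient, we replace a standard group by its quasisimple matrix group, and subgroups by their preimages. We have $\Pi=YC$ for a Cartan subgroup $C$, and $\Pi/Y$ is a power of $\mathbb F^\times$. Let $E$ be the Sylow $p$-subgroup of $C$.

**Lemma 5.3.** *A proper large subgroup $A$ of a standard group $T$ lies in a unique minimal parabolic subgroup $\Pi$. With $Y=O^{r'}(\Pi)$, the index $[Y:A\cap Y]$ is prime to $|\mathbb F^\times|$, and is at most $2$ if $r=2$. Unless $p=r=2$, we have $(A\cap Y)^\vee=0$.*

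*Proof.* Choose a minimal parabolic $\Pi\ge A$. It is proper by Lemma 5.1. Let $U$ be its unipotent radical and write $Y/U=\prod L_i$. Each $L_i$ is quasisimple, $SL_2(2)$ or $SL_2(3)$. Put $\bar A=AU/U$ and $A_i=\bar A\cap L_i$. Then $A_i$ is large in $L_i$.

Suppose $L_i$ is quasisimple, and compare the images of $\bar A$ and $\bar AL_i$ in $\mathrm{Aut}(L_i/Z(L_i))$. If they are equal, the image of $A_i$ in $L_i/Z(L_i)$ is normal and large, so $A_i=L_i$. Otherwise, a maximal subgroup containing the first image gives an almost simple primitive action of degree dividing $n$. This action is not parabolic, by minimality of $\Pi$. So $A_i$ is the preimage of a stabilizer in Lemma 5.1(3).

For solvable $L_i$, the only proper possibility is $C_3<SL_2(2)$.

Thus $A_i\ne L_i$ implies $r\mid[L_i:A_i]$. This happens for at most one $i$, so the image of $A\cap Y$ in $Y/U$ is $\prod A_i$. It follows that $[Y:A\cap Y]$ is $1$, $r$, or $r(q+1)/2$ with $q=r^2$ odd. This proves the index assertions.

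Unless $p=r=2$, every $A_i^\vee$ is zero. This gives $(A\cap Y)^\vee=0$ when $p\ne r$.

If $p=r$ is odd, we are in (α). Each matrix block of $U$ involves a quotient of the flag of dimension at least $2$, on which the corresponding $A_i$ has no trivial composition factor. So $\prod A_i$ has no nonzero coinvariants on $U/[U,U]$. If $[U:A\cap U]=r$, then every $A_i=L_i$, and these groups centralize $U/(A\cap U)$ because they are generated by $r$-elements. This is impossible. Hence $U\le A$ and $(A\cap Y)^\vee=0$.

It remains to prove uniqueness. In (β), $A\cap U\ne1$ lies in only one Borel subgroup. In (γ), perfectness gives $Y\le A$, so $\Pi=N_T(O^{2'}(A))$.

In (α), suppose $A$ fixes incomparable subspaces $W_1,W_2$. Let $a,b$ be their dimensions modulo $W_1\cap W_2$. Counting such pairs gives $q^{ab}\binom{a+b}{a}_q\mid n$. Hence $a=b=1$, $q$ is prime, and $q+1\mid n$, which is impossible. So the $A$-invariant subspaces form a single flag. ∎

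**Lemma 5.4.** *Let $T$ be split of type (α) or (γ), and let $A$ be large with $Y\le A\le\Pi$. Put $E_0=E\cap A$.*

1. *If $E_0\ne E$, the Weyl group does not normalize $E_0$.*
2. *If $\chi\in(A/Y)^\vee$ and every element of $E$ is $\chi$-stable, then $\chi=0$.*

*Proof.* Note that $[E:E_0]\le p$, and that $E_0$ maps onto the Sylow $p$-subgroup of $A/Y$.

Suppose first that $\Pi$ is the stabilizer of $W=\langle e_1,\dots,e_j\rangle$. Then $\det_W$ identifies $\Pi/Y$ with $\mathbb F^\times$. The subspace $W'=\langle e_2,\dots,e_{j+1}\rangle$ is a Weyl conjugate of $W$. By the dimension conditions in Lemma 5.2,
$$(\det\nolimits_W,\det\nolimits_{W'}):C\to(\mathbb F^\times)^2$$
is surjective. This proves (1). An element of $E_0$ with image $(a,1)$ is conjugate into $Y$, which proves (2).

Otherwise $T=SL_d(q)$ with $d\ge5$, and $\mathrm{Hom}(E,\mathbb F_p)=\mathbb F_p^d/\text{constants}$. The span of any nonzero Weyl orbit contains all differences of basis vectors, so it has dimension at least $d-2\ge3$. This proves (1).

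By Lemma 2.3, or directly if $E_0=E$, the character $\chi|_{E_0}$ extends to a Weyl-invariant character of $E$. Such a character is zero, since $E$ is generated by conjugates of elements
$$\operatorname{diag}(a,1,a^{-1},1,\dots)\operatorname{diag}(1,a,a^{-1},1,\dots)^{-1}.\qquad∎$$

**Proposition 5.5.** *Let $T$ be nonabelian simple, and let $A\le M<T$ with $A$ large and $M$ maximal.*

1. *If $p\ge5$ and $T$ is not split, then $A^\vee=0$.*
2. *If $\chi\in A^\vee$ and every $p$-element fixing at least two points of $T/M$ is $\chi$-stable, then $\chi=0$.*

*In particular, $A$ has no nonzero stable character.*

*Proof.* We follow Lemma 5.1, which already settles its case (3).

*Alternating groups.* The group $A$ contains a Sylow $3$-subgroup. Its $3$-cycles generate a normal subgroup $A_0=\prod\mathrm{Alt}(\Omega_i)$, where the $\Omega_i$ are disjoint and cover all but at most two points. Since $p\ne3$, we have $A_0^\vee=0$.

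If exactly $b\ge2$ of the $\Omega_i$ have size $a$, the number of partitions of $ab$ points into $b$ blocks of size $a$ divides $n$. This is a primitive degree of $\mathrm{Sym}(ab)$, so $(a,b)=(4,2)$ and $35\mid n$. Thus $A/A_0$ is a $2$-group, which settles $p\ge5$.

Let $p=2$. Then $n$ is prime to $105$. So $m\ge11$, the group $A$ preserves each $\Omega_i$, and some $|\Omega_i|\ge7$ because $A$ contains a $7$-cycle. If two points are left over, treat them as one more block.

The group $A/A_0$ has index at most $2$ in the group of even-weight sign vectors on the blocks, so it is generated by vectors of weight two. Hence $A$ is generated by $A_0$ and double transpositions. A double transposition fixes at least two points of $T/M$ and is conjugate into $A_0$. So $\chi=0$.

*Sporadic groups.* By (5.1), $A$ is one of
$$M_{10},\quad \mathrm{Alt}(6),\quad PSL_3(4),\quad 2^4{:}\mathrm{Alt}(6),\quad M_{22},\quad 2\times\mathrm{Alt}(5).$$
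In the last case $n$ is odd. So $A^\vee=0$ unless $p=2$ and $A=M=M_{10}$. In that case elements with only one fixed point are automatically stable. Thus $\chi$ is stable, extends to $T$ by Lemma 2.2, and is zero.

*Standard groups, except $p=r=2$.* By Lemma 5.3, every character of $A$ factors through $AY/Y$. This proves (1).

If $T$ is split, then $p\nmid[AY:A]$. We may extend $\chi$ to $AY$ without changing its stable $p$-elements. Elements of $E$ lie in two opposite Borel subgroups, so they fix two points of $T/M$ and are stable. In (β), they are conjugate to their inverses and $p$ is odd, so $\chi=0$. In the other cases use Lemma 5.4.

*Standard groups with $p=r=2$.* If $Y$ is perfect, then $Y\le A$ and $A/Y$ has odd order, so $A^\vee=0$. This covers (γ). It also covers (α) with $d\le4$, where $q\ge4$ because $n$ is prime to $105$.

In (β), the index of the unipotent radical $U$ in $T$ is divisible by $3$ or $5$, so $A\not\le U$. A nontrivial element of odd order in $A$ acts without nontrivial fixed points on $A\cap U$. Hence $A\cap U\le[A,A]$ and $A^\vee=0$.

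Finally, take (α) with $d\ge5$. We may assume that a Sylow $2$-subgroup $S_0$ of $A$ has index at most $2$ in the unitriangular group. Then $S_0$ contains the elementary matrices $x_{ij}$ with $j\ge i+2$. By Schreier's lemma, it is generated by products of at most two transvections.

Each such generator is conjugate to one of $1$, $x_{13}$, $x_{13}x_{24}$, $x_{13}x_{35}$. These have more than one Jordan block, so they fix at least two subspaces of each dimension $1,\dots,d-1$, and are stable. Since $x_{15}=[x_{13},x_{35}]$, the character $\chi$ vanishes on all transvections in $A$. It therefore vanishes on the four listed elements, and so on $S_0$. ∎

**Lemma 5.6.** *Let $T$ be nonabelian simple with a proper large subgroup.*

1. *Two proper large subgroups of $T$ never have coprime indices.*
2. *$\mathrm{Out}(T)$ has a normal $p$-complement, except possibly when $p\ge5$ and $T$ is split of type (α) or (γ).*

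*Proof.* For (1), we may assume both subgroups are maximal. In cases (2) and (3) of Lemma 5.1, the indices share the factor $11$, $23$ or $r$. In the other cases, coprime indices would make $T$ transitive on the product of the two coset spaces. But two subsets of given sizes, or two parabolics of given types, have more than one relative position.

For (2), $\mathrm{Out}(T)$ is abelian unless $T$ is linear or unitary of type (α) or (γ). In those cases it has a cyclic normal subgroup of order dividing $|\mathbb F^\times|$ with abelian quotient. Such a group has a normal $2$-complement, and has a normal $p$-complement whenever $p\nmid|\mathbb F^\times|$. ∎

## 6. Theorem A: vanishing

**Lemma 6.1.** *Let $M\le M_1<G$, where $M$ is large of index prime to $p$. Let $\mu\in M^\vee$ satisfy $\mu(u^g)=\mu(u)$ whenever $u,u^g\in M$ and $g\notin M_1$. Then $\mu$ extends to $G$.*

*Proof.* The conjugates of $\mu$ attached to points in different fibres of $G/M\to G/M_1$ agree on their common domain. A $p$-element preserving a fibre fixes a point in it. Therefore:

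$(*)$ Every $p$-element fixing at least two points of $G/M_1$ is $\mu$-stable.

We use only $(*)$, which persists when $M_1$ is enlarged to a maximal subgroup. Let $N$ be the core of this maximal subgroup. Its $p$-elements are stable. By Lemma 2.2(1), we may subtract a character of $G$ so that $\mu$ vanishes on $M\cap N$. Extend $\mu$ to $MN$ trivially on $N$, and pass to $G/N$. We may thus assume that $G$ acts faithfully and primitively on $G/M_1$.

If $G$ is affine of prime degree, then $M_1$ is a cyclic complement to a normal subgroup, and $\mu$ extends.

Otherwise let $T$ be the simple socle. Apply Proposition 5.5 with a maximal subgroup of $T$ containing $M_1\cap T$. It shows that $\mu$ vanishes on $M\cap T$, so $\mu$ defines a character of $MT/T$. This extends if $G/T$ is abelian.

If $G/T$ is not abelian, then $T$ is standard and $M_1\cap T$ is parabolic. By the Frattini argument, every $p$-element of $G/T$ lifts to a $p$-element normalizing two opposite Borel subgroups. This lift fixes two points of $G/M_1$, so it is stable. Hence the character of $MT/T$ is stable in $G/T$, and it extends by Lemma 2.2. ∎

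**Lemma 6.2.** *Let $p\ge5$, and let $H$ be large and core-free in $G$. Let $T\trianglelefteq G$ be simple and split of type (α) or (γ). If a $p$-element $u$ preserves two $T$-orbits $B,B'$ on $G/H$, then some element of $uT$ fixes a point in each.*

*Proof.* Since $p\ge5$, we may replace $u$ by a $p$-element of $uT$ inducing a product of diagonal and field automorphisms. It then normalizes $E$ and all Weyl conjugates of the parabolics containing a fixed Borel subgroup. Put $D=E\langle u\rangle$, a $p$-group.

Assign to each $x\in B$ the minimal parabolic containing $T_x$. By Lemma 5.3 this map is $T\langle u\rangle$-equivariant. Choose $\Pi$ in its image containing the fixed Borel subgroup. Then $D$ preserves the fibre over $\Pi$, which has the form $\Pi/A$ with $A=T_x$.

If $p\nmid[\Pi:A]$, then $D$ fixes a point of $B$. Otherwise, Lemma 5.3 shows that $E_0=E\cap AY$ has index $p$ in $E$. As $AY\trianglelefteq\Pi$, the group $E_0$ contains the stabilizer in $E$ of every point of the fibre. Since $p^2\nmid[\Pi:A]$, the fibre contains a $D$-orbit of length $p$, isomorphic to $E/E_0$ as an $E$-set. Using Weyl conjugates of $\Pi$ gives such orbits with at least two different subgroups $E_0$, by Lemma 5.4(1).

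The same applies to $B'$. We can therefore choose $D$-orbits $O\subseteq B$ and $O'\subseteq B'$ with $E$ transitive on $O\times O'$. Some element of $uE$ then fixes a point of $O\times O'$. ∎

**Proposition 6.3.** *If $H$ is large in $G$, then $\mathcal S(G,H)=0$.*

*Proof.* Take a counterexample with $|G|$ minimal, and a stable $\chi\in H^\vee$ that does not extend to $G$.

Let $1\ne N\trianglelefteq G$. If $p\nmid[HN:H]$, then
$$\mathcal S(G,H)\cong\mathcal S(G,HN)\cong\mathcal S(G/N,HN/N)=0.$$
So $p\mid[HN:H]$ and $p\nmid[G:HN]$. In particular, $H$ is core-free. Choose Sylow $p$-subgroups $Q<P$ of $H$ and $G$, and $\lambda:P\to\mathbb F_p$ with kernel $Q$. Then $\lambda$ is nonzero on $P\cap N$ for every such $N$.

We will use the following consequence of stability.

$(\dagger)$ Suppose $\chi$ vanishes on $H\cap N$, and let $\mu$ be its extension to $HN$ that is trivial on $N$. Let $B$ be the $N$-orbit of the base point of $G/H$. If some element of $uN$ fixes a point in each of $B$ and $gB$, then $\mu(u)=\mu(u^g)$. If $N$ is transitive on $B\times gB$, this applies whenever $u,u^g\in HN$.

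**Step 1. Every minimal normal subgroup $N$ is simple.**

Suppose first that $N$ is abelian of order greater than $p$. It is an elementary abelian $p$-group, and $E_0=H\cap N$ has index $p$ in it. Put $M_1=N_G(E_0)$, so that $HN\le M_1<G$.

Apply Lemma 2.3 to $N$ with $\Gamma=G$. If $|N|=p^2$, the number of conjugates of $E_0$ divides both $n/p$ and $|GL_2(p)|$, so it is at most $2$ by (5.1). In all cases, therefore, $\chi|_{E_0}$ extends to a $G$-invariant character of $N$. This character is zero by minimality of $N$. For $g\notin M_1$, the group $N$ is transitive on $B\times gB$. By $(\dagger)$ and Lemma 6.1, $\chi$ extends, a contradiction.

Suppose next that $N=T_1\times\dots\times T_s$, with $s\ge2$ and the $T_i$ nonabelian simple. The projections of $H\cap N$ to the factors have pairwise coprime indices. By Lemma 5.6, at most one projection is proper. If the projection onto $T_i$ is surjective, then $H\cap T_i$ is normal and large in $T_i$, and so equals $T_i$. After renumbering,
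$$H\cap N=A\times T_2\times\dots\times T_s,\qquad A<T_1.$$
By Proposition 5.5, $\chi$ vanishes on this group. We have $HN\le M_1:=N_G(T_1)<G$. For $g\notin M_1$, the group $N$ acts on $B$ and $gB$ through different factors, so it is transitive on their product. Again $(\dagger)$ and Lemma 6.1 give a contradiction.

**Step 2. If $p\ge5$, no minimal normal subgroup $T$ is split of type (α) or (γ).**

Otherwise $\chi$ vanishes on $H\cap T$ by Proposition 5.5. Its extension to $HT$ is stable by Lemma 6.2 and $(\dagger)$. It then extends to $G$ by Lemma 2.2.

**Step 3. Let $p\ge5$, and let $T\ne N$ be minimal normal subgroups with $T$ nonabelian. Then $T$ is split of type (β).**

Put $S=P\cap T$. The group $P=Q(P\cap N)$ normalizes $H\cap T$. So $(H\cap T)S$ is a large subgroup of $T$ with a quotient of order $p$. Proposition 5.5(1) and Step 2 give the claim. In particular, $S$ is cyclic and is inverted by an element of $T$.

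**Step 4. There is no abelian minimal normal subgroup.**

Suppose $N\trianglelefteq G$ has order $p$. It has the complement $H$ in $HN$, and $p\nmid[G:HN]$. By Gaschütz's theorem, $G=N\rtimes G_0$.

The group $H$ acts on $G/G_0$ through $AGL_1(p)$, so it fixes a point or is transitive. A fixed point would make $H$ a subgroup of index prime to $p$ in a complement to $N$. Then $\chi$ would extend to that complement, and hence to $G$.

So $H$ is transitive, and $H_0=H\cap G_0$ is large in $G_0$. By minimality, $\chi|_{H_0}$ extends to $G_0\cong G/N$. Subtracting this extension, we may assume $\ker\chi=H_0$. Thus $H$ acts on $G/G_0$ by translations. It lies in
$$Z:=C_G(N)=N\times Z_0,\qquad Z_0=Z\cap G_0,$$
and $\chi$ is the projection to $N\cong\mathbb F_p$.

The index $[G:Z]$ divides $\gcd(n,p-1)\le2$. It is not $1$, since $\chi$ does not extend. Hence $[G:Z]=2$ and $p\ge5$.

We have $Z_0\ne1$, since $H\ne1$ and $H\cap N=1$. Choose a minimal normal subgroup $T$ of $G$ inside $Z_0$. If $|T|=p$, the same argument shows that $C_G(T)$ has index $2$ and contains $H$. As $4\nmid n$, it equals $Z$. Then $G$ acts on $N\times T$ by scalars, so $H\cap NT$ is a nontrivial normal subgroup of $G$. This is impossible.

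So $T$ is as in Step 3. Put $S=P\cap T$ and $Q_1=Q\cap NS$. Since $\lambda$ is nonzero on both $N$ and $S$, the group $Q_1/S^p$ is the graph of an isomorphism $S/S^p\to N$. In particular, $\chi|_{Q_1}\ne0$.

Let $\Pi$ be the unique Borel subgroup of $T$ containing $H\cap T$. Both $H$ and $S$ normalize it, so $S\le\Pi$. Its quotient $\bar\Pi$ of order $p$ is identified with $S/S^p$. The action of $N_G(\Pi)/\Pi\cong G/T$ on $\bar\Pi$ gives a homomorphism $\epsilon:G\to\mathbb F_p^\times$.

The image of $H\cap NT$ in $N\times\bar\Pi$ is the graph just described. As $H$ normalizes this graph and centralizes $N$, we get $\epsilon(H)=1$. Hence $\epsilon(G)\subseteq\{\pm1\}$, by (5.1).

By the Frattini argument, some $g\notin Z$ normalizes $\Pi$ and $S$. It inverts $N$ and acts as $\pm1$ on $S/S^p$. Multiplying it, if necessary, by an element of $T$ inverting $S$, we obtain an element acting as $-1$ on $NS/S^p$. This element normalizes $Q_1$ and negates $\chi|_{Q_1}$, contradicting stability.

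**Step 5. Conclusion.**

The socle of $G$ is now $F=T_1\times\dots\times T_s$, where each $T_i$ is nonabelian, simple and normal in $G$. Thus $G/F$ embeds in $\prod\mathrm{Out}(T_i)$. It has a normal $p$-complement, by Lemma 5.6 and Step 2.

Extend $\chi|_Q$ to $\theta\in P^\vee$, using Lemma 2.3. Put $S_i=P\cap T_i$. By Proposition 5.5, $\theta$ vanishes on $Q\cap S_i$. So $\theta|_{S_i}=c_i\lambda|_{S_i}$ for some $c_i\in\mathbb F_p$.

We claim that the $c_i$ are equal. Suppose $s\ge2$. Put $\delta=0$ if $p=2$, and $\delta=-1$ otherwise. There are $T_i$-conjugate elements $u_i,v_i\in S_i$ with
$$\lambda(u_i)=1,\qquad\lambda(v_i)=\delta .$$
For odd $p$ this follows from Step 3. For $p=2$ it holds because $\lambda|_{S_i}$ does not extend to the perfect group $T_i$, and so is not stable in $T_i$.

The elements $u_1u_i^{-1}$ and $v_1v_i^{-1}$ are conjugate and lie in $Q$. Stability gives $c_1-c_i=\delta(c_1-c_i)$, proving the claim.

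Thus $\theta-c_1\lambda$ is a character of the Sylow subgroup $PF/F$ of $G/F$. It extends to $G/F$, which has a normal $p$-complement. The resulting character of $G$ agrees with $\chi$ on $Q$, and hence on $H$. This is the final contradiction. ∎

**End of the proof of Theorem A.** Let $n=[K:k]$ be divisible by none of (i)–(iv). The case $n=1$ is trivial, and prime $n$ is Bartels' theorem. For composite $n$, the group $\mathrm{Sha}(K/k)$ is killed by $n$. Its $p$-part vanishes for every $p\mid n$, by Propositions 2.1 and 6.3. The converse was proved in §4. ∎

## References

* [At] J. Conway, R. Curtis, S. Norton, R. Parker, R. Wilson, *Atlas of Finite Groups*, Oxford, 1985.
* [B] H.-J. Bartels, *Zur Arithmetik von Konjugationsklassen in algebraischen Gruppen*, J. Algebra 70 (1981).
* [DP] Yu. Drakokhrust, V. Platonov, *The Hasse norm principle for algebraic number fields*, Math. USSR-Izv. 29 (1987).
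* [F] A. Fröhlich, *On non-ramified extensions with prescribed Galois group*, Mathematika 9 (1962).
* [GLS] D. Gorenstein, R. Lyons, R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, AMS, 1998.
* [HKY] A. Hoshi, K. Kanai, A. Yamasaki, *Norm one tori and Hasse norm principle*, I and II, arXiv:1910.01469 and arXiv:2003.08253.
* [LS] C. H. Li, Á. Seress, *The primitive permutation groups of squarefree degree*, Bull. London Math. Soc. 35 (2003).
* [MN] A. Macedo, R. Newton, *Explicit methods for the Hasse norm principle and applications to $A_n$ and $S_n$ extensions*, arXiv:1906.03730.
* [MP] J. Malestein, A. Putman, *Simple closed curves, finite covers of surfaces, and power subgroups of $\mathrm{Out}(F_n)$*, Duke Math. J. 168 (2019).
* [O1] Y. Oki, *The Hasse norm principle for some extensions of degree having square-free prime factors*, arXiv:2504.19453; see also arXiv:2307.12550.
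* [O2] Y. Oki, *Hasse norm principle for extensions of prime squared degree*, arXiv:2508.10706.
* [T] J. Tate, *Global class field theory*, in *Algebraic Number Theory* (Cassels and Fröhlich, eds.), 1967.
* [Y] T. Yoshida, *Character-theoretic transfer*, J. Algebra 52 (1978).
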